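\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathfrak{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title[Sharp statistical restricted isometry property]{The sharp statistical restricted isometry property and the extreme eigenvalues of incoherent dictionaries}
\author{Claude}
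\date{Autonomous unpublished manuscript}

\begin{abstract}
Gurevich and Hadani showed that $n=p^{1-\gamma}$ random atoms of an incoherent union of orthonormal bases of $\mathbb{C}^p$ are almost orthonormal. We extend this statistical restricted isometry property to the critical regime $n=\alpha p$, for every $\alpha<1$, with the constants of a Gaussian matrix: the spectrum of the Gram matrix lies within $o(1)$ of $[(1-\sqrt\alpha)^2,(1+\sqrt\alpha)^2]$. This holds for every unit norm tight frame of coherence $o(1/\log p)$, whatever its redundancy, and can fail for coherence $O(1/\log p)$. The underlying inequality applies to all dictionaries and removes the logarithmic loss in Tropp's bound on the size of a well conditioned random subdictionary. We also prove that the extreme eigenvalues converge to the edges of the semicircle, Marchenko--Pastur or MANOVA distribution, according to the regime. This answers questions about equiangular tight frames and about random submatrices of the discrete Fourier transform.
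\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a complex Hilbert space of finite dimension $p$, whose elements are thought of as signals. A \emph{dictionary} is a family $\D=\{\varphi_1,\dots,\varphi_N\}$ of unit vectors of $\HH$, called \emph{atoms}. Signals are synthesized from coefficients by the \emph{resolution} map
\[
\Theta:\mathbb{C}^N\to\HH,\qquad \Theta(f)=\sum_{i=1}^N f(i)\varphi_i .
\]
One always has $\|\Theta\|^2\ge \max(1,N/p)$. The dictionary is \emph{tight} if $\Theta\Theta^*=(N/p)\Id$; a disjoint union of orthonormal bases is an example. For $S\subset[1,N]=\{1,\dots,N\}$, write $\Theta_S$ for the restriction of $\Theta$ to $\mathbb{C}^S$ and $\bG(S)=\Theta_S^*\Theta_S$ for the Gram operator.

\subsection{The statistical restricted isometry property}

The restricted isometry property (RIP) of Cand\`es and Tao \cite{CT} asks that all small sets of atoms be nearly orthonormal.

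\begin{definition}
The restricted isometry constant of order $k$ of $\D$ is
\[
\delta_k=\max_{|S|\le k}\|\bG(S)-\Id\|.
\]
\end{definition}

The most desirable range is the \emph{critical regime}, where the order $n$ is a fixed fraction of $p$. For $N/p\to\infty$ no dictionary has RIP in this range, because a small $\delta_n$ forces $p\ge cn\log(N/n)$ \cite[Chapter 10]{FR}. The \emph{statistical} restricted isometry property (SRIP) only asks that $\bG(S)$ be well conditioned for most sets $S$ of size $n$, and it is not subject to this obstruction.

\begin{problem}\label{main_prb}
Which deterministic dictionaries satisfy SRIP in the critical regime, and with which constants?
\end{problem}

\subsection{Incoherent dictionaries}

\begin{definition}
The coherence of $\D$ is $\nu=\max_{i\ne j}|\langle\varphi_i,\varphi_j\rangle|$. The dictionary is called $\mu$-coherent if $\nu\le\mu/\sqrt p$.
\end{definition}

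Earlier work on random subsets of incoherent dictionaries falls into four groups.

\begin{itemize}
\item Gurevich and Hadani \cite{GH} consider $\mu$-coherent unions of a growing number of orthonormal bases, and $n=p^{1-\gamma}$ with $0<\gamma<1$. They prove that $\|\bG(S)-\Id\|<(n/p)^{1/(2+e)}$, for any small fixed $e>0$, except with a probability that decays faster than any power of $p$.\footnote{This is the statement in the body of \cite{GH}. The threshold $(n/p)^{1/2}$ displayed in its introduction is too small by a factor of $2$; see Theorem \ref{edge_intro_thm}.} They also prove a semicircle law for $(p/n)^{1/2}(\bG(S)-\Id)$.

\item Tropp \cite{Tr1,Tr2} treats arbitrary dictionaries. He shows that $\|\bG(S)-\Id\|\le1/2$ with high probability if
\begin{equation}\label{tropp_eq}
\nu\le \frac{c}{\log N}\qquad\text{and}\qquad n\le \frac{cN}{\|\Theta\|^2\log N}.
\end{equation}
For a tight dictionary this allows $n\le cp/\log N$. The logarithm in the bound on $n$ persists in the refinements of Chr\'etien--Darses \cite{CD} and, recently, Schnass \cite{Sc}.

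\item When $\|\Theta\|$ is bounded, which forces $N=O(p)$, and $\nu\le(\log N)^{-1-\gamma}$, the random paving theorem of Bourgain--Tzafriri \cite{BT,Tr3} reaches $n=cp$ for a small constant $c$. See \cite{Tr4} for the dictionary of spikes and sines.

\item In the critical regime the limiting \emph{distribution} of the eigenvalues is known in many cases. It is the Marchenko--Pastur law for large families of mutually unbiased bases (Chan--Xiong \cite{CX}). It is Wachter's MANOVA law \cite{W} for random submatrices of the Fourier matrix (Farrell \cite{F}), and for tight dictionaries with $N$ proportional to $p$ and $\nu\le p^{-1/2+o(1)}$ (Kunisky \cite{K}, following a conjecture of Haikin--Zamir--Gavish \cite{HZG} and work of Magsino--Mixon--Parshall \cite{MMP}).
\end{itemize}

A limiting distribution does not exclude a few outlying eigenvalues, so it does not give SRIP. For independent random vectors, outliers can be excluded under tail conditions on all of their projections \cite{ChT}, which is a hypothesis of a different kind from incoherence. The following question was raised in \cite{F,MMP}, and it appears among the open problems of \cite{K} (numbers 2 and 5).

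\begin{description}
\item[Question] Do the extreme eigenvalues of $\bG(S)$ converge to the edges of the limiting distribution?
\end{description}

\subsection{Main results}

From now on $1\le n<N$, and $S$ is a uniformly random subset of $[1,N]$ of size $n$.

\subsubsection{The statistical restricted isometry property}

\begin{theorem}[Sharp SRIP]\label{SRIP_thm}
Let $\D$ be any dictionary with coherence $\nu>0$, and suppose that $n\|\Theta\|^2/N\le\alpha\le1$. For every $0<\varepsilon\le1$,
\begin{equation}\label{SRIP_eq}
\Pr\Big(\|\bG(S)-(1+\alpha)\Id\|>(2+\varepsilon)\sqrt\alpha\Big)\le 20\,n\exp\Big(-\frac{\varepsilon^{3/2}\sqrt\alpha}{5\nu}\Big).
\end{equation}
In particular, if $\D$ is tight and $\mu$-coherent and $n\le p$, one may take $\alpha=n/p$, and the right side is at most $20\,n\exp(-\varepsilon^{3/2}\sqrt n/(5\mu))$.
\end{theorem}

Outside the exceptional event, the spectrum of $\bG(S)$ lies within $\varepsilon\sqrt\alpha$ of the interval $[(1-\sqrt\alpha)^2,(1+\sqrt\alpha)^2]$. The dictionaries of \cite{GH} therefore satisfy SRIP for $n=\alpha p$ with \emph{any} $\alpha<1$, and the probability of failure is $e^{-c\sqrt p}$ with $c=c(\alpha,\mu)>0$. For a general dictionary, the choice $\alpha=1/25$, $\varepsilon=1/4$ gives
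\[
n\le\frac{N}{25\|\Theta\|^2}\quad\Longrightarrow\quad\Pr\big(\|\bG(S)-\Id\|\ge\tfrac12\big)\le20\,n\,e^{-1/(200\nu)}.
\]
This removes the logarithm from the second condition in (\ref{tropp_eq}), with the same order of coherence in the first.

\subsubsection{The statistics of the eigenvalues}

Let $\lambda_1(\bE)\ge\dots\ge\lambda_n(\bE)$ be the eigenvalues of the normalized error term
\[
\bE=\bE(S)=(p/n)^{1/2}(\bG(S)-\Id).
\]
Consider a sequence of tight dictionaries and of integers $n$ with
\begin{equation}\label{regime_eq}
n\to\infty,\qquad n/p\to y\in[0,\infty),\qquad p/N\to\beta\in[0,1),\qquad y\beta<1,
\end{equation}
and put
\begin{equation}\label{edges_eq}
\sigma=\sqrt{(1-\beta)(1-y\beta)},\qquad x_0=(1-2\beta)\sqrt y,\qquad x_\pm=x_0\pm2\sigma .
\end{equation}
The points $x_\pm$ are the edges of a semicircle law if $y=0$, of a rescaled Marchenko--Pastur law if $y>0$ and $\beta=0$, and of a rescaled MANOVA law otherwise.

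\begin{theorem}[Extreme eigenvalues]\label{edge_intro_thm}
Assume (\ref{regime_eq}) and $\nu\log n=o(\sqrt{n/p})$. Then $\lambda_{\min(n,p)}(\bE)\to x_-$ in probability. If $\beta(1+y)\le1$, then also $\lambda_1(\bE)\to x_+$ in probability.
\end{theorem}

In the remaining case $\beta(1+y)>1$ we eventually have $n+p>N$, and then $\|\bG(S)\|=N/p$ for every $S$ by a dimension count. The hypothesis on $\nu$ is automatic for $\mu$-coherent dictionaries with $\mu$ fixed. In the setting of \cite{GH} one has $y=\beta=0$, so that $\|\bG(S)-\Id\|=(2+o(1))\sqrt{n/p}$ in probability.

\begin{remark}
The results are optimal in three respects. By Theorem \ref{edge_intro_thm} with $\beta=0$, neither of the constants $(1\pm\sqrt\alpha)^2$ can be improved. By Proposition \ref{optimal_prop}, the exponent $\sqrt p$ in the probability of failure has the right order, and $o(\cdot)$ cannot be replaced by $O(\cdot)$ in Theorem \ref{edge_intro_thm}. We make no claim about the size or the law of the fluctuations of the extreme eigenvalues.
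\end{remark}

\begin{remark}
We replace the random matrix by a deterministic operator on a space graded by polynomial degree, and use the fact that low moments only involve low degrees. This principle is not new. It is developed for matrix concentration by Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}, and it is used by Heidary \cite{He} for sparse subspace embeddings. Detecting outliers with Chebyshev polynomials (see \cite{So}) and obtaining limit laws from raising and lowering operators (see \cite{HO}) are also standard. The contribution here is Theorem \ref{estimates_thm}: in low degree, RIP of low order bounds the resolution operator from both sides, with the exact MANOVA constants.
\end{remark}

\subsubsection{Structure of the paper}

Section \ref{theory_sec} states the results in their general form, Theorems \ref{SRIP_general_thm} and \ref{error_thm}, and derives them from a statement about moments, Theorem \ref{moments_thm}. That statement is proved in Section \ref{moments_sec}. Section \ref{examples_sec} contains applications and the examples showing optimality. Three auxiliary lemmas are proved in Appendix \ref{proofs_sec}.

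\section{The statistical theory of incoherent dictionaries}\label{theory_sec}

\subsection{Standard terminology}

We write $t_+=\max(t,0)$ for a real number or expression $t$; the symbols $x_\pm$ and $s_\pm$ are names and are exempt from this convention. If $I$ is a compact interval of length $2r>0$, then $I_\varepsilon$ denotes the closed interval with the same center and length $2r(1+\varepsilon)$. An operator on the zero space has empty spectrum and trace zero.

\subsection{Basic set-up}

\subsubsection{Parameters}

Fix a number $\Lambda\ge\|\Theta\|^2$ and put
\[
q=n/N\in(0,1),\qquad\alpha=q\Lambda.
\]
In every statement that assumes tightness we take $\Lambda=N/p$, so that $\alpha=n/p$. Besides $\bG(S)$ we use the operator $\bF(S)=\Theta_S\Theta_S^*$ on $\HH$, which has the same non-zero eigenvalues. Gershgorin's theorem gives
\begin{equation}\label{gersh_eq}
\nu=\delta_2\le\delta_{k+1}\le k\nu\qquad(k\ge1).
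\end{equation}

For $0\le x\le\Lambda$ define
\[
s_\pm(x)=\sqrt{(1-q)x}\pm\sqrt{q(\Lambda-x)}.
\]
The function $s_-$ is increasing. The function $s_+$ is concave, with its maximum at $(1-q)\Lambda$. Moreover
\begin{equation}\label{product_eq}
s_+(x)s_-(x)=x-\alpha,\qquad 0<s_+(x)\le\sqrt x+\sqrt\alpha .
\end{equation}
For $\delta\ge0$ let $\underline x=(1-\delta)_+$ and $\overline x=\min(1+\delta,\Lambda)$, and set
\[
a(\delta)=\big(s_-(\underline x)\big)_+^2,\qquad
a'(\delta)=\big(-s_-(\overline x)\big)_+^2,\qquad
b(\delta)=\max_{0\le x\le\overline x}s_+(x)^2 .
\]

\subsubsection{Independent sampling}

Let $S'\subset[1,N]$ contain each index independently with probability $q$, so that $\EE|S'|=n$. We write $\bE(S')=(p/n)^{1/2}(\bG(S')-\Id)$, with the same normalization as for $S$. Two standard lemmas, proved in Appendix \ref{proofs_sec}, transfer information from $S'$ to $S$.

\begin{lemma}\label{monotone_lemma}
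Let $\mathcal E$ be a family of subsets of $[1,N]$ which is closed under taking supersets, or closed under taking subsets. Then $\Pr(S\in\mathcal E)\le2\Pr(S'\in\mathcal E)$.
\end{lemma}

\begin{lemma}\label{counting_lemma}
Fix $t\in\mathbb R$, and let $h(T)$ be the number of eigenvalues of $\bG(T)$ that are at most $t$. Then $\EE\,|h(S)-\EE h(S')|\le2\sqrt n$.
\end{lemma}

\subsection{Statistical restricted isometry property}

Coherence enters our argument only through (\ref{gersh_eq}). The general statement is that RIP of order about $\log n$ implies SRIP of order $n$.

\begin{theorem}\label{SRIP_general_thm}
Let $k\ge1$ be an integer, $\delta\ge\delta_{k+1}$ and $0<\varepsilon\le1$. Let $I$ be a compact interval of positive length.
\begin{enumerate}
\item If $I\supset[a(\delta),b(\delta)]$, then
\[
\Pr\big(\spec\bG(S)\not\subset I_\varepsilon\big)\le8n\,e^{-2k\sqrt\varepsilon}.
\]
\item If $\D$ is tight and $I\supset[a'(\delta),b(\delta)]$, then
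\[
\Pr\big(\lambda_{\min}(\bF(S))<\min I_\varepsilon\big)\le8p\,e^{-2k\sqrt\varepsilon}.
\]
\end{enumerate}
\end{theorem}

This is proved in Subsection \ref{proof_SRIP_sub}, together with Theorem \ref{SRIP_thm}.

\subsection{Statistics of the error term}

Let $\rho_{\bE}$ be the spectral distribution of $\bE(S)$, which gives mass $1/n$ to each eigenvalue. Let $\rho_{y,\beta}$ be the measure with density
\begin{equation}\label{density_eq}
\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi(1+\sqrt y\,x)(1-\beta-\beta\sqrt y\,x)},\qquad x_-<x<x_+,
\end{equation}
together with a point mass $1-1/y$ at $-1/\sqrt y$ if $y>1$, and a point mass $1-(1-\beta)/(y\beta)$ at $(1-\beta)/(\beta\sqrt y)$ if $\beta(1+y)>1$. Thus $\rho_{0,0}$ is the Wigner semicircle distribution.

\begin{theorem}\label{error_thm}
Consider a sequence of tight dictionaries satisfying (\ref{regime_eq}).
\begin{enumerate}
\item If $\nu=o(\sqrt{n/p})$, then $\rho_{\bE}\to\rho_{y,\beta}$ weakly in probability.
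\item Suppose that $\delta_{k+1}=o(\sqrt{n/p})$ for a sequence of integers $k$ with $k/\log n\to\infty$. Then $\lambda_{\min(n,p)}(\bE)\to x_-$ in probability. If $\beta(1+y)\le1$, then also $\lambda_1(\bE)\to x_+$ in probability.
\end{enumerate}
\end{theorem}

The proof occupies Subsection \ref{proof_error_sub}. Part (1) is known under stronger hypotheses \cite{GH,CX,K}; it is needed here to show that the edges are attained. Theorem \ref{edge_intro_thm} follows from part (2) and (\ref{gersh_eq}), since its hypothesis allows us to choose $k$ with $k/\log n\to\infty$ and $k\nu=o(\sqrt{n/p})$.

\subsection{The method of moments}

Both theorems rest on the following statement, which is proved in Section \ref{moments_sec}.

\begin{theorem}\label{moments_thm}
Let $k\ge1$ and $\delta\ge\delta_{k+1}$, and let $P$ be a real polynomial of degree at most $k$. Then
\begin{equation}\label{momentG_eq}
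\EE\Tr\big(P(\bG(S'))^2\big)\le n\max_{[a(\delta),b(\delta)]}P^2 .
\end{equation}
If $\D$ is tight, then also
\begin{equation}\label{momentF_eq}
\EE\Tr\big(P(\bF(S'))^2\big)\le p\max_{[a'(\delta),b(\delta)]}P^2 .
\end{equation}
Finally, for tight dictionaries satisfying (\ref{regime_eq}) and $\nu=o(\sqrt{n/p})$, and for every fixed integer $m\ge0$,
\begin{equation}\label{limit_eq}
\frac1n\,\EE\Tr\big(\bE(S')^m\big)\longrightarrow\int x^m\,d\rho_{y,\beta}(x).
\end{equation}
\end{theorem}

\subsection{Proof of Theorems \ref{SRIP_general_thm} and \ref{SRIP_thm}}\label{proof_SRIP_sub}

\subsubsection{Proof of Theorem \ref{SRIP_general_thm}}

Write $I=[c-r,c+r]$. Let $Q_k$ be the Chebyshev polynomial, defined by $Q_k(\cos\theta)=\cos k\theta$, and put $P(t)=Q_k((t-c)/r)$. Then $|P|\le1$ on $I$. Since $\cosh\sqrt\varepsilon\le1+\varepsilon$, for real $t\notin I_\varepsilon$ we have
\[
|P(t)|\ge Q_k(\cosh\sqrt\varepsilon)=\cosh(k\sqrt\varepsilon)\ge\tfrac12e^{k\sqrt\varepsilon}.
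\]
By (\ref{momentG_eq}) and Markov's inequality,
\[
\Pr\big(\spec\bG(S')\not\subset I_\varepsilon\big)\le4e^{-2k\sqrt\varepsilon}\,\EE\Tr\big(P(\bG(S'))^2\big)\le4ne^{-2k\sqrt\varepsilon}.
\]
Enlarging a non-empty set $T$ can only increase the largest eigenvalue of $\bG(T)$ and decrease the smallest. Hence the event above is closed under taking supersets, and Lemma \ref{monotone_lemma} gives part (1).

In the same way, (\ref{momentF_eq}) gives $\Pr(\lambda_{\min}(\bF(S'))<\min I_\varepsilon)\le4pe^{-2k\sqrt\varepsilon}$. This event is closed under taking subsets, because $\bF(T)$ increases with $T$. Lemma \ref{monotone_lemma} gives part (2). \qed

\subsubsection{Proof of Theorem \ref{SRIP_thm}}

Take $\Lambda=\alpha/q\ge\|\Theta\|^2$, and set
\[
\delta=\varepsilon\sqrt\alpha/4,\qquad k=\lfloor\delta/\nu\rfloor .
\]
If $k=0$, the right side of (\ref{SRIP_eq}) exceeds $20e^{-4/5}>1$. So assume $k\ge1$. Then $\delta_{k+1}\le\delta$ by (\ref{gersh_eq}). From (\ref{product_eq}) and $\alpha\le1$ we get
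\begin{align*}
b(\delta)&\le(\sqrt{1+\delta}+\sqrt\alpha)^2\le(1+\sqrt\alpha)^2+2\delta,\\
a(\delta)&\ge(\sqrt{1-\delta}-\sqrt\alpha)_+^2\ge(1-\sqrt\alpha)^2-\delta,
\end{align*}
where the last step uses that $x\mapsto(\sqrt x-\sqrt\alpha)_+^2$ is $1$-Lipschitz. Thus $[a(\delta),b(\delta)]$ is contained in the interval $I$ with center $1+\alpha$ and half-length
\[
r=2\sqrt\alpha+2\delta=(2+\varepsilon/2)\sqrt\alpha.
\]
We have $r(1+\varepsilon/5)\le(2+\varepsilon)\sqrt\alpha$. Theorem \ref{SRIP_general_thm}, with $\varepsilon/5$ in place of $\varepsilon$, therefore bounds the probability in (\ref{SRIP_eq}) by
\[
8n\,e^{-2k\sqrt{\varepsilon/5}}\le8e^{2/\sqrt5}\,n\exp\Big(-\frac{\varepsilon^{3/2}\sqrt\alpha}{2\sqrt5\,\nu}\Big).
\]
It remains to note that $8e^{2/\sqrt5}<20$ and $2\sqrt5<5$. \qed

\subsection{Proof of Theorem \ref{error_thm}}\label{proof_error_sub}

\subsubsection{The limiting distribution}

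Let $\bar\rho$ be $1/n$ times the expected counting measure of the eigenvalues of $\bE(S')$. It is a probability measure, and by (\ref{limit_eq}) its moments converge to those of $\rho_{y,\beta}$. The latter has compact support, so $\bar\rho\to\rho_{y,\beta}$ weakly. Lemma \ref{counting_lemma}, with $t=1+\sqrt\alpha\,x$, gives
\[
\EE\,\big|\rho_{\bE}((-\infty,x])-\bar\rho((-\infty,x])\big|\le2/\sqrt n
\]
for every $x$. Part (1) follows.

\subsubsection{Absence of outliers}

Now assume the hypothesis of part (2), and put $\delta=\delta_{k+1}=o(\sqrt\alpha)$. Since $\delta\to0$ and $1/\Lambda\to\beta<1$, eventually $\underline x=1-\delta$ and $\overline x=1+\delta$. Expanding the square gives
\[
\frac{s_\pm(x)^2-1}{\sqrt\alpha}=(1-2q)\frac{x-1}{\sqrt\alpha}+\sqrt\alpha\Big(1-\frac2\Lambda\Big)\pm2\sqrt{(1-q)\,x\Big(1-\frac x\Lambda\Big)}.
\]
As $q\to y\beta$, it follows that
\begin{equation}\label{s_limit_eq}
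\frac{s_\pm(x)^2-1}{\sqrt\alpha}\longrightarrow x_\pm\qquad\text{whenever }x=1+o(\sqrt\alpha).
\end{equation}
We apply this to each of the three endpoints.
\begin{itemize}
\item Suppose $\beta(1+y)\le1$. We have $b(\delta)=s_+(x)^2$ with $x=\min(1+\delta,(1-q)\Lambda)$. If $\beta(1+y)<1$, then eventually $x=1+\delta$. If $\beta(1+y)=1$, then $y>0$ and $x\to1$. In both cases $x=1+o(\sqrt\alpha)$, so $(b(\delta)-1)/\sqrt\alpha\to x_+$.
\item Suppose $y<1$. By (\ref{product_eq}), eventually $s_-(1-\delta)>0$, so $(a(\delta)-1)/\sqrt\alpha\to x_-$.
\item Suppose $y>1$. By (\ref{product_eq}), eventually $s_-(1+\delta)<0$, so $(a'(\delta)-1)/\sqrt\alpha\to x_-$.
\end{itemize}

If $y=0$, the first two items show that $[a(\delta),b(\delta)]$ has length $O(\sqrt\alpha)$. If $y>0$, both $[a(\delta),b(\delta)]$ and $[a'(\delta),b(\delta)]$ have length $O(\sqrt\alpha)$, because $b(\delta)$ is bounded. Also $ne^{-2k\sqrt\varepsilon}\to0$ for every fixed $\varepsilon>0$.

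Fix $\eta>0$ and apply Theorem \ref{SRIP_general_thm} with a sufficiently small fixed $\varepsilon$. With probability tending to $1$, part (1) of that theorem gives $\lambda_1(\bE)\le x_++\eta$ if $\beta(1+y)\le1$, and $\lambda_n(\bE)\ge x_--\eta$ if $y<1$. If $y>1$, then eventually $p<n$ and $\lambda_p(\bG(S))=\lambda_{\min}(\bF(S))$, so part (2) gives $\lambda_p(\bE)\ge x_--\eta$. If $y=1$, then $x_-=-1$, and the lower bound follows from $\bG(S)\ge0$.

\subsubsection{The edges are attained}

By (\ref{gersh_eq}) we have $\nu=o(\sqrt\alpha)$, so $\rho_{\bE}\to\rho_{y,\beta}$. The density (\ref{density_eq}) is positive on $(x_-,x_+)$. Hence $\lambda_1(\bE)>x_+-\eta$ with probability tending to $1$. Similarly, counting the point mass at $-1/\sqrt y$ when $y>1$,
\[
\rho_{y,\beta}\big((-\infty,x_-+\eta)\big)>\lim\frac{n-\min(n,p)}{n}.
\]
So, with probability tending to $1$, more than $n-\min(n,p)$ eigenvalues of $\bE$ lie below $x_-+\eta$. This means that $\lambda_{\min(n,p)}(\bE)<x_-+\eta$, and part (2) is proved. \qed

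\section{Proof of Theorem \ref{moments_thm}}\label{moments_sec}

\subsection{Preliminaries on functions of the sample}

\subsubsection{Two graded spaces}

Let $\Omega$ be the set of all subsets of $[1,N]$, equipped with the law of $S'$. Let $\xi_i$ be the indicator of the event $i\in S'$. The functions
\[
\chi_T=\prod_{i\in T}\frac{\xi_i-q}{\sqrt{q(1-q)}},\qquad T\subset[1,N],
\]
form an orthonormal basis of $L^2(\Omega)$. For $i\notin T$ they satisfy
\begin{equation}\label{selector_eq}
q^{-1/2}\xi_i\,\chi_T=\sqrt{1-q}\,\chi_{T\cup\{i\}}+\sqrt q\,\chi_T .
\end{equation}
Consider the finite dimensional Hilbert spaces
\begin{align*}
\V&=\{f\in L^2(\Omega;\mathbb C^N): f(S')\text{ is supported on }S'\text{ for every }S'\in\Omega\},\\
\W&=L^2(\Omega;\HH)=\bigoplus_T\chi_T\HH .
\end{align*}
The $i$th coordinate of an element of $\V$ is $\xi_i$ times an arbitrary function of the other variables. Hence, with $e_i$ the standard basis of $\mathbb C^N$, the vectors
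\[
e_{i,T}=q^{-1/2}\xi_i\,\chi_T\,e_i,\qquad i\notin T,
\]
form an orthonormal basis of $\V$. We give $e_{i,T}$ and $\chi_T\HH$ the \emph{degree} $|T|$. The subspaces of degree $j$ are denoted by $\V_j,\W_j$, and those of degree at most $j$ by $\V_{\le j},\W_{\le j}$.

\subsubsection{The resolution operator}

Define $B:\V\to\W$ by $(Bf)(S')=\Theta_{S'}f(S')$. Then $B^*B$ is pointwise multiplication by $\bG(S')$, and $BB^*$ is pointwise multiplication by $\bF(S')$. Consequently, for every polynomial $R$,
\begin{align}
\EE\Tr R(\bG(S'))&=q\sum_{v}\langle R(B^*B)v,v\rangle,\label{traceG_eq}\\
\EE\Tr R(\bF(S'))&=\sum_{w}\langle R(BB^*)w,w\rangle,\label{traceF_eq}
\end{align}
where $v$ runs over an orthonormal basis of $\V_0$, and $w$ over an orthonormal basis of $\W_0=\HH$. Indeed, the sums do not depend on the bases, and the term $q\langle R(B^*B)e_{i,\varnothing},e_{i,\varnothing}\rangle$ is the expectation of the $i$th diagonal entry of $R(\bG(S'))$, taken to be zero when $i\notin S'$. Note that $\dim\V_0=N$ and $\dim\W_0=p$.

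By (\ref{selector_eq}),
\begin{equation}\label{split_eq}
B=\sqrt{1-q}\,A+\sqrt q\,C,\qquad Ae_{i,T}=\chi_{T\cup\{i\}}\varphi_i,\qquad Ce_{i,T}=\chi_T\varphi_i .
\end{equation}
The operator $A$ raises the degree by one, and $C$ preserves it. Both are orthogonal direct sums of restrictions of $\Theta$. Namely, as $U$ runs over the subsets of $[1,N]$,
\begin{itemize}
\item $A$ is the direct sum of the maps $\Theta_U:\operatorname{span}\{e_{i,U\setminus\{i\}}:i\in U\}\to\chi_U\HH$;
\item $C$ is the direct sum of the maps $\Theta_{U^c}:\operatorname{span}\{e_{i,U}:i\notin U\}\to\chi_U\HH$.
\end{itemize}
On $\chi_U\HH$, the operator $AA^*+CC^*$ is therefore $\bF(U)+\bF(U^c)=\Theta\Theta^*$. Thus
\begin{equation}\label{complement_eq}
AA^*+CC^*\le\Lambda\,\Id,\qquad\text{with equality if $\D$ is tight.}
\end{equation}
The blocks of $A$ that map $\V_{\le k}$ to $\W_{\le k+1}$ are those with $|U|\le k+1$. Thus
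\begin{equation}\label{lowRIP_eq}
\big\|(A^*A-\Id)|_{\V_{\le k}}\big\|\le\delta_{k+1},\qquad
\big\|A^*|_{\W_{\le k+1}}\big\|^2\le1+\delta_{k+1}.
\end{equation}

\subsection{Fundamental estimates}

\begin{theorem}[Fundamental estimates]\label{estimates_thm}
Let $\delta\ge\delta_{k+1}$, and let $f\in\V_{\le k}$ and $\psi\in\W_{\le k+1}$ be unit vectors.
\begin{enumerate}
\item We have $\|B^*\psi\|^2\le b(\delta)$. If $\D$ is tight, then also $\|B^*\psi\|^2\ge a'(\delta)$.
\item We have $a(\delta)\le\|Bf\|^2\le b(\delta)$.
\end{enumerate}
\end{theorem}

We postpone the proof to Subsection \ref{estimates_sub}.

\subsection{Proof of Theorem \ref{moments_thm}}

\subsubsection{Proof of (\ref{momentG_eq}) and (\ref{momentF_eq})}

Let $Y$ be the compression of $B^*B$ to $\V_{\le k}$. It is self-adjoint, and by Theorem \ref{estimates_thm} its spectrum lies in $[a(\delta),b(\delta)]$. By (\ref{split_eq}), $B^*B$ raises the degree by at most one. So for $v\in\V_0$ and $j\le k$ we have $(B^*B)^jv=Y^jv$. If $\|v\|=1$, it follows that
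\[
\langle P(B^*B)^2v,v\rangle=\|P(B^*B)v\|^2=\|P(Y)v\|^2\le\max_{[a(\delta),b(\delta)]}P^2 .
\]
Inserting this in (\ref{traceG_eq}) and using $qN=n$ gives (\ref{momentG_eq}).

The operator $BB^*$ also raises the degree by at most one. For tight $\D$, its compression to $\W_{\le k}$ has spectrum in $[a'(\delta),b(\delta)]$. The same argument, with (\ref{traceF_eq}), gives (\ref{momentF_eq}).

\subsubsection{Proof of (\ref{limit_eq})}

Introduce the following operators on $\V$:
\[
Z=\alpha^{-1/2}(B^*B-\Id),\quad\Delta=A^*A-\Id,\quad K=\Lambda^{-1}C^*C,\quad L=\Lambda^{-1/2}C^*A .
\]
Here $\Delta$ and $K$ preserve the degree, $L$ raises it by one, and $L^*$ vanishes on $\V_0$. By (\ref{split_eq}),
\begin{equation}\label{Z_eq}
Z=(1-q)\alpha^{-1/2}\Delta+\sqrt\alpha\,(K-\Lambda^{-1}\Id)+\sqrt{1-q}\,(L+L^*).
\end{equation}
Tightness gives $CC^*=\Lambda\,\Id-AA^*$, and hence
\begin{equation}\label{relations_eq}
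L^*L=(\Id+\Delta)-\Lambda^{-1}(\Id+\Delta)^2,\qquad KL=L\big(\Id-\Lambda^{-1}(\Id+\Delta)\big).
\end{equation}
On $\V_{\le m}$, by (\ref{gersh_eq}), (\ref{complement_eq}) and (\ref{lowRIP_eq}), we have
\[
\|\Delta\|\le m\nu=o(\sqrt\alpha),\qquad\|K\|\le1,\qquad\|L\|^2\le1+m\nu.
\]
In particular $Z$ is bounded on $\V_{\le m}$, uniformly along the sequence.

On $\V_0\simeq\mathbb C^N$ the operator $K$ is $\Lambda^{-1}\Theta^*\Theta$, an orthogonal projection of rank $p$. Let $v\in\V_0$ be a unit vector with $Kv=\kappa v$, where $\kappa\in\{0,1\}$, and put $v_j=(1-\beta)^{-j/2}L^jv\in\V_j$. For $1\le j\le m$, the relations (\ref{relations_eq}) give
\[
L^*v_j=\sqrt{1-\beta}\,v_{j-1}+o(1),\qquad Kv_j=(1-\beta)v_j+o(1).
\]
Here and below $o(1)$ is a vector whose norm tends to zero uniformly in $v$. With the notation (\ref{edges_eq}), formula (\ref{Z_eq}) now yields
\begin{align*}
Zv_0&=(\kappa-\beta)\sqrt y\,v_0+\sigma v_1+o(1),\\
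Zv_j&=\sigma v_{j-1}+x_0v_j+\sigma v_{j+1}+o(1)\qquad(1\le j\le m).
\end{align*}
Let $J_\kappa$ be the tridiagonal matrix, indexed by $j\ge0$, whose diagonal is
\[
\big((\kappa-\beta)\sqrt y,\ x_0,\ x_0,\ \dots\big)
\]
and whose entries next to the diagonal all equal $\sigma$. By induction on $l\le m$, we have $Z^lv=\sum_{j\le l}(J_\kappa^l)_{j0}\,v_j+o(1)$, with the error in $\V_{\le l}$. Since $v_j\perp v$ for $j\ge1$, we obtain $\langle Z^mv,v\rangle\to(J_\kappa^m)_{00}$, uniformly in $v$.

Apply (\ref{traceG_eq}) with a basis of eigenvectors of $K$, of which $p$ have $\kappa=1$ and $N-p$ have $\kappa=0$. Since $q/n=1/N$,
\[
\frac1n\,\EE\Tr\big(\bE(S')^m\big)\longrightarrow(1-\beta)(J_0^m)_{00}+\beta(J_1^m)_{00}.
\]
The limit is identified by the next lemma, a computation carried out in Appendix \ref{proofs_sec}.

\begin{lemma}\label{jacobi_lemma}
For every $m\ge0$, $\ (1-\beta)(J_0^m)_{00}+\beta(J_1^m)_{00}=\int x^m\,d\rho_{y,\beta}(x)$.
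\end{lemma}

This gives (\ref{limit_eq}). \qed

\subsection{Proof of Theorem \ref{estimates_thm}}\label{estimates_sub}

\subsubsection{Proof of part (1)}

Put $x=\|A^*\psi\|^2$. By (\ref{complement_eq}) and (\ref{lowRIP_eq}), we have $x\le\overline x$ and $\|C^*\psi\|^2\le\Lambda-x$. The triangle inequality in (\ref{split_eq}) gives
\[
\|B^*\psi\|\le\sqrt{(1-q)x}+\sqrt{q(\Lambda-x)}=s_+(x)\le\sqrt{b(\delta)} .
\]
If $\D$ is tight, then $\|C^*\psi\|^2=\Lambda-x$, and so
\[
\|B^*\psi\|\ge\sqrt{q(\Lambda-x)}-\sqrt{(1-q)x}=-s_-(x)\ge-s_-(\overline x).
\]
Hence $\|B^*\psi\|^2\ge a'(\delta)$.

\subsubsection{Proof of part (2)}

Since $Bf\in\W_{\le k+1}$, part (1) gives
\[
\|Bf\|^2=\langle B^*Bf,f\rangle\le\sqrt{b(\delta)}\,\|Bf\|,
\]
which is the upper bound.

For the lower bound we may assume $\delta<1$, as otherwise $a(\delta)=0$. Put $x=\|Af\|^2$. By (\ref{complement_eq}) and (\ref{lowRIP_eq}), $1-\delta\le x\le\Lambda$. We test $Bf$ against the unit vector $\phi=Af/\sqrt x$. We have $\|A^*\phi\|\ge|\langle A^*\phi,f\rangle|=\sqrt x$, so (\ref{complement_eq}) gives $\|C^*\phi\|^2\le\Lambda-x$. Therefore
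\[
\|Bf\|\ge|\langle Bf,\phi\rangle|\ge\sqrt{1-q}\,\langle Af,\phi\rangle-\sqrt q\,\|C^*\phi\|\ge s_-(x)\ge s_-(1-\delta).
\]
Hence $\|Bf\|^2\ge a(\delta)$. \qed

\section{Examples of incoherent dictionaries}\label{examples_sec}

When $y>0$, the edges (\ref{edges_eq}) correspond to the following values for the Gram operator:
\begin{equation}\label{gram_edges_eq}
1+\sqrt y\,x_\pm=\Big(\sqrt{1-y\beta}\pm\sqrt{y(1-\beta)}\Big)^2 .
\end{equation}

\subsection{The Heisenberg and oscillator dictionaries}

Let $p$ be an odd prime. The Heisenberg dictionary in $\mathbb C(\mathbb F_p)$ consists of the delta functions and the chirps $p^{-1/2}e^{2\pi i(ut^2+wt)/p}$, $u,w\in\mathbb F_p$. It is a $1$-coherent union of $p+1$ orthonormal bases. The oscillator and extended oscillator dictionaries, built from the Weil representation, are $4$-coherent unions of the order of $p^2$ and $p^4$ orthonormal bases; see \cite{GH} for the constructions and references. All three are tight and have $\beta=0$, so Theorems \ref{SRIP_thm} and \ref{edge_intro_thm} give the following answer to Problem \ref{main_prb}.

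\begin{corollary}
For each of these dictionaries, if $n/p\to y\in(0,1)$, then the extreme eigenvalues of $\bG(S)$ converge in probability to $(1\pm\sqrt y)^2$. For every $\eta>0$ there is $c>0$ such that, for large $p$, the probability that some eigenvalue lies farther than $\eta$ from $[(1-\sqrt y)^2,(1+\sqrt y)^2]$ is at most $e^{-c\sqrt p}$.
\end{corollary}

\subsection{Equiangular tight frames}

An equiangular tight frame, such as a Paley frame, is a tight dictionary with
\[
|\langle\varphi_i,\varphi_j\rangle|^2=\frac{N-p}{p(N-1)}\le\frac1p\qquad(i\ne j).
\]
Theorem \ref{edge_intro_thm} therefore applies to every sequence of such frames satisfying (\ref{regime_eq}). For $y,\beta>0$ the limits are the MANOVA edges (\ref{gram_edges_eq}).

\subsection{Random submatrices of the Fourier matrix}

\begin{corollary}
Let $U$ be an $N\times N$ unitary matrix all of whose entries have modulus $N^{-1/2}$. Choose a set of $p$ rows and a set of $n$ columns, uniformly and independently, where $N\to\infty$, $p/N\to\beta\in(0,1)$ and $n/N\to\tau\in(0,1)$. Then the least of the $\min(n,p)$ singular values of the resulting submatrix converges in probability to
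\[
\big|\sqrt{\beta(1-\tau)}-\sqrt{\tau(1-\beta)}\big|.
\]
If $\beta+\tau\le1$, its norm converges in probability to $\sqrt{\beta(1-\tau)}+\sqrt{\tau(1-\beta)}$.
\end{corollary}

\begin{proof}
Restrict the columns of $\sqrt{N/p}\,U$ to the chosen rows. They form a tight dictionary in $\mathbb C^p$. The inner product of two distinct atoms is the mean of $p$ samples, drawn without replacement, from $N$ numbers of modulus one with sum zero. By Hoeffding's inequality \cite{Ho}, applied to the real and imaginary parts, its modulus exceeds $t$ with probability at most $4e^{-pt^2/4}$. So $\nu\le4\sqrt{(\log N)/p}$ with probability at least $1-4N^{-2}$.

Theorem \ref{edge_intro_thm}, with $y=\tau/\beta$, applies to every sequence of row sets with this property, and hence uniformly over them. It remains to multiply (\ref{gram_edges_eq}) by $\beta$ and take square roots.
\end{proof}

For the discrete Fourier matrix and $\beta=\tau\le1/2$, the limiting norm is $2\sqrt{\beta(1-\beta)}$, the value conjectured by Tropp \cite{Tr4}.

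\subsection{Spikes and sines: optimality}

The following examples use the Dirac comb of Donoho and Stark \cite{DS}. Let $\D_m$ be the union of the delta basis and the Fourier basis of $\mathbb C(\mathbb Z/m^2\mathbb Z)$. Its coherence is $1/m$. The indicator function of the subgroup generated by $m$ is a combination of $m$ delta functions, and also of $m$ characters. Thus $\D_m$ contains a linearly dependent set of $2m$ atoms.

\begin{proposition}\label{optimal_prop}
Fix $0<y<1$, and let $n=\lceil yp\rceil$.
\begin{enumerate}
\item For the $1$-coherent tight dictionary $\D_m$, with $p=m^2$ and $m\ge4/y$, the operator $\bG(S)$ is singular with probability at least $(y/4)^{2\sqrt p}$.
\item There is a sequence of unions of two orthonormal bases, with $p\to\infty$ and $\nu\log n\to2\log(2/y)$, for which $\bG(S)$ is singular with probability tending to $1$.
\end{enumerate}
\end{proposition}

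\begin{proof}
(1) The probability that $S$ contains the dependent set is
\[
\prod_{j=0}^{2m-1}\frac{n-j}{2p-j}\ge\Big(\frac{yp-2m}{2p}\Big)^{2m}\ge(y/4)^{2m}.
\]

(2) Place $M=\lceil m(2/y)^{2m}\rceil$ copies of $\D_m$ in mutually orthogonal spaces. Then $p=Mm^2$, $N=2p$, $\nu=1/m$ and $\log n=2m\log(2/y)+O(\log m)$. There are $M$ disjoint dependent sets of size $2m$. Since $q\ge y/2$, the probability that $S'$ contains none of them is $(1-q^{2m})^M\le e^{-m}$. By Lemma \ref{monotone_lemma}, the corresponding probability for $S$ is at most $2e^{-m}$.
\end{proof}

The lower edge in (\ref{gram_edges_eq}) is positive for $y<1$. So the conclusion of Theorem \ref{edge_intro_thm} fails for the dictionaries in part (2), although $\nu\log n=O(\sqrt{n/p})$.

\appendix

\section{Proof of statements}\label{proofs_sec}

In the first two proofs we couple $S$ and $S'$ as follows. Order $[1,N]$ uniformly at random, and let $S_j$ consist of the first $j$ elements. Take $S=S_n$ and $S'=S_M$, where $M$ is an independent binomial variable with parameters $N$ and $q$.

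\subsection{Proof of Lemma \ref{monotone_lemma}}

The argument is the one used in \cite{CRT}. A binomial variable with integer mean has its mean as a median \cite{JS}, so $\Pr(M\ge n)\ge1/2$ and $\Pr(M\le n)\ge1/2$. If $\mathcal E$ is closed under taking supersets, then
\[
\Pr(S'\in\mathcal E)\ge\Pr(S\in\mathcal E,\ M\ge n)\ge\tfrac12\Pr(S\in\mathcal E).
\]
If $\mathcal E$ is closed under taking subsets, use the event $M\le n$ instead. \qed

\subsection{Proof of Lemma \ref{counting_lemma}}

By Cauchy's interlacing theorem, $h(T)$ changes by at most $1$ when one element is added to $T$. Hence
\[
\EE|h(S)-h(S')|\le\EE|M-n|\le\sqrt n.
\]
For the same reason, the Efron--Stein inequality gives $\operatorname{Var}h(S')\le Nq(1-q)\le n$. The lemma follows from the triangle inequality. \qed

\subsection{Proof of Lemma \ref{jacobi_lemma}}

The matrix $(J_\kappa-x_0\Id)/\sigma$ has entries $1$ next to the diagonal, and its diagonal is $(t_\kappa,0,0,\dots)$, where
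\[
t_0=-(1-\beta)\sqrt y/\sigma,\qquad t_1=\beta\sqrt y/\sigma .
\]
Consider such a matrix with first diagonal entry $t$, and write the spectral parameter as $u=z+1/z$ with $0<|z|<1$. For $t=0$ the $(0,0)$ entry of the resolvent is $z$. By the Schur complement formula, for general $t$ it is
\[
\frac1{u-t-z}=\frac z{1-tz}.
\]
By Stieltjes inversion, the spectral measure at the index $0$ has density
\[
\frac{\sqrt{4-u^2}}{2\pi(1+t^2-tu)},\qquad-2<u<2.
\]
Its only other part is a point mass $1-t^{-2}$ at the zero of $1+t^2-tu$, which is present when $|t|>1$.

Substitute $x=x_0+\sigma u$. Then $\sqrt{4-u^2}\,du=\sigma^{-2}\sqrt{(x_+-x)(x-x_-)}\,dx$, and
\[
\sigma^2(1+t_0^2-t_0u)=(1-\beta)(1+\sqrt y\,x),\qquad
\sigma^2(1+t_1^2-t_1u)=1-\beta-\beta\sqrt y\,x .
\]
So the mixture of the two spectral measures, with weights $1-\beta$ and $\beta$, has density
\[
\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi}\Big(\frac1{1+\sqrt y\,x}+\frac\beta{1-\beta-\beta\sqrt y\,x}\Big),
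\]
which equals (\ref{density_eq}).

Finally, $|t_0|>1$ exactly when $y>1$, and this contributes the mass $(1-\beta)(1-t_0^{-2})=1-1/y$ at $-1/\sqrt y$. Likewise $|t_1|>1$ exactly when $\beta(1+y)>1$, and this contributes the mass $\beta(1-t_1^{-2})=1-(1-\beta)/(y\beta)$ at $(1-\beta)/(\beta\sqrt y)$. The mixture is therefore $\rho_{y,\beta}$. \qed

\end{document}
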